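\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\lapH}{\Delta_{\HH^N}}
\newcommand{\lzero}{\lambda_0}

\title{A trapping region for positive radial singular solutions\\ on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Huang, Jiang and Zhao on the equation
\begin{align*}
\lapH u+\lambda u+u^p=0\qquad\text{in }\HH^N\setminus\{Q\}.
\end{align*}
For $N\ge3$, $\frac{N}{N-2}\le p<\frac{N+2}{N-2}$ and $\lambda\le\frac{(N-1)^2}{4}$, the theorem provides a family of positive radial solutions with fast decay at infinity and an explicit blow-up rate at $Q$. Its original proof passes to a weighted Euclidean equation and invokes theorems of Yanagida--Yotsutani and of Y.~Li. The proof given here uses only basic facts about ordinary differential equations. In suitable variables the Green function enters an explicit trapping region, and small fast-decaying solutions follow it there. Both endpoints $p=\frac N{N-2}$ and $\lambda=\frac{(N-1)^2}{4}$ are covered.

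The identity behind the trapping region also gives a short proof of the supercritical theorem of the same authors. Their results in the conformally invariant case are included for completeness.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Hyperbolic space; Lane--Emden equation; singular solution; Serrin exponent; trapping region.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
35J61, 35A21, 35B40, 34D05, 58J05.

\section{Introduction}

Fix a point $Q$ in the hyperbolic space $\HH^N$, $N\ge3$. This paper concerns the equation
\begin{equation}\label{eq1}
\lapH u+\lambda u+u^p=0\qquad\text{in }\HH^N\setminus\{Q\},
\end{equation}
with $p>1$ and $\lambda\le(N-1)^2/4$. A function of the distance $r$ to $Q$ solves \eqref{eq1} exactly when
\begin{equation}\label{eq:radial}
u''+(N-1)\coth r\,u'+\lambda u+u^p=0,\qquad r>0.
\end{equation}
By a \emph{positive radial singular solution} we mean a solution $u>0$ of \eqref{eq:radial} on all of $(0,\infty)$ with $u(r)\to+\infty$ as $r\to0^+$. The linear part of the equation has the decay exponents $\mu\le\nu$ at infinity, where
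\begin{equation}\label{eq:roots}
\lzero=\frac{N-1}{2},\qquad k=\sqrt{\lzero^2-\lambda},\qquad \mu=\lzero-k,\qquad \nu=\lzero+k .
\end{equation}
For $p\ge\frac N{N-2}$, the behavior at $Q$ is expressed through
\begin{equation}\label{eq:mL}
m=\frac2{p-1},\qquad L=\bigl(m(N-2-m)\bigr)^{1/(p-1)}.
\end{equation}

\medskip

In $\RR^N$, the study of radial singular solutions of $\Delta u+u^p=0$ goes back to Fowler \cite{F}. Without radial symmetry, isolated singularities were described by Lions \cite{Lions} below the Serrin exponent $\frac N{N-2}$, by Aviles \cite{A} at that exponent, by Gidas and Spruck \cite{GS} between it and the Sobolev exponent $\frac{N+2}{N-2}$, and by Caffarelli, Gidas and Spruck \cite{CGS} at the latter.

\medskip

On $\HH^N$, finite-energy solutions were studied by Mancini and Sandeep \cite{MS}, regular and singular radial solutions by Bandle and Kabeya \cite{BK}, and radial solutions with $\lambda=0$ by Bonforte, Gazzola, Grillo and V\'azquez \cite{BGGV}. Supercritical singular solutions appear in the work of Wu, Chen, Chern and Kabeya \cite{WCCK} and of Hasegawa \cite{H}. Recently Huang, Jiang and Zhao \cite{HJZ} obtained global singular solutions with sharp asymptotics at both ends. The four theorems below are theirs and keep their numbering. Our contribution concerns the proofs.

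\medskip

The main theorem, whose proof is the longest in \cite{HJZ}, is the subcritical one.

\begin{thm}\label{thm1}
Suppose that $N\ge3$, $\frac N{N-2}\le p<\frac{N+2}{N-2}$ and $\lambda\le\frac{(N-1)^2}4$. There is $\alpha_*>0$ such that, for each $\alpha\in(0,\alpha_*)$, equation \eqref{eq1} has a positive radial singular solution $u_\alpha$ with $u_\alpha(r)\sim\alpha e^{-\nu r}$ as $r\to+\infty$ and, as $r\to0^+$,
\begin{align*}
u_\alpha(r)\sim
\begin{cases}
\Bigl(\frac{N-2}{\sqrt2}\Bigr)^{N-2}r^{2-N}\bigl(\ln\frac1r\bigr)^{-\frac{N-2}2}\quad&\text{if }p=\frac N{N-2},\\
Lr^{-m}&\text{if }p>\frac N{N-2}.
\end{cases}
\end{align*}
\end{thm}

The next two theorems concern the conformally invariant case. They involve the constants $v_0=\bigl(\frac{N-2}2\bigr)^{(N-2)/2}$ and $v^*=\bigl(\frac{N(N-2)}4\bigr)^{(N-2)/4}$, and Fowler's equation
\begin{equation}\label{eq:fowler}
v_{tt}-\frac{(N-2)^2}4v+v^{\frac{N+2}{N-2}}=0.
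\end{equation}
For $0<b<v_0$, let $v_b$ be the periodic solution of \eqref{eq:fowler} with $v_b(0)=\min v_b=b$, and let $T_b$ be its least period.

\begin{thm}\label{thm2}
Suppose that $N\ge3$, $p=\frac{N+2}{N-2}$ and $\lambda=\frac{N(N-2)}4$. The function $U(r)=\bigl(\frac{N-2}{2\sinh r}\bigr)^{(N-2)/2}$ is a positive radial singular solution of \eqref{eq1}. There is also a family of such solutions $u$ for which
\begin{align*}
0<\liminf_{r\to0^+}(\sinh r)^{\frac{N-2}2}u(r)<v_0<\limsup_{r\to0^+}(\sinh r)^{\frac{N-2}2}u(r)<v^*
\end{align*}
and $e^{\frac{N-2}2r}u(r)$ has a finite positive limit as $r\to+\infty$.
\end{thm}

\begin{thm}\label{thm3}
For $N,p,\lambda$ as in Theorem~\ref{thm2}, every positive radial solution $u\ne U$ of \eqref{eq1} whose singularity at $Q$ is not removable has the form
\begin{align*}
u(r)=(\sinh r)^{-\frac{N-2}2}\,v_b\Bigl(\ln\tanh\frac r2+T\Bigr),\qquad b\in(0,v_0),\quad T\in[0,T_b).
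\end{align*}
\end{thm}

The last theorem covers supercritical exponents.

\begin{thm}\label{thm4}
Suppose that $N\ge3$, $p>\frac{N+2}{N-2}$ and $\lambda\le\frac{N(N-2)}4$. Equation \eqref{eq1} has exactly one positive radial singular solution $u$. As $r\to0^+$,
\begin{equation}\label{eq:expansion}
u(r)=L(\sinh r)^{-m}+\frac{L^p-(\lambda-m)L}{4N-4-6m}(\sinh r)^{2-m}+O\bigl((\sinh r)^{4-m}\bigr),
\end{equation}
and as $r\to+\infty$,
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $u(r)\to(-\lambda)^{1/(p-1)}$ if $\lambda<0$;
\item $u(r)\sim\bigl(\frac{N-1}{p-1}\bigr)^{1/(p-1)}r^{-1/(p-1)}$ if $\lambda=0$;
\item $e^{\mu r}u(r)$ has a finite positive limit if $\lambda>0$.
\end{enumerate}
\end{thm}

In \cite{HJZ}, two changes of variables reduce Theorem~\ref{thm1} to a Euclidean equation $\Delta w+Kw^p=0$, where $K$ is built from a solution of an auxiliary linear equation. Estimating $K$ and $K'$ requires case distinctions in $N$ and $\lambda$. Positivity is then taken from Yanagida and Yotsutani \cite{YY}, and the two blow-up rates from two theorems of Li \cite{Li}.

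We use neither the reduction nor these theorems. We rewrite \eqref{eq:radial} as a quadratic system for the slope $x=-\tanh r\,u'/u$ and for $y=\tanh^2r\,u^{p-1}$. For $\frac{N-2}2<c<m$, the parabolic cap
\begin{align*}
(x-c)^2+\frac{2y}{p+1}<c(N-2-c),\qquad y\ge0,
\end{align*}
corrected by a term of order $r^2$, traps orbits as $r\to0^+$. The limiting value $c=\frac{N-2}2$ corresponds to the Pohozaev identity, and the base of the cap is then the interval $0<x<N-2$. Taking $c$ larger moves the base away from $0$, so every trapped solution is singular. It also makes the base contain $N-2$, the slope of the Green function at $Q$, so small fast-decaying solutions are trapped by continuity. The blow-up rates then follow from the same identity with $c=m$ and from l'H\^opital's rule.

\medskip

The tools have well-known antecedents. Quadratic systems in slope variables are classical for Emden--Fowler equations; see Bidaut-V\'eron and Giacomini \cite{BVG}. The Euclidean counterparts of our $x$ and $y$ are used by Le \cite{Le} to obtain power and logarithmic rates. Treating a function of $r$ as a third unknown is standard; see \cite{FG,FS}. Energies of $u$ times a power weight, of which our $F_c$ is a rescaled form, were used for uniqueness by Kwong and Li \cite{KL} and, on $\HH^N$, in \cite{MS}. Controlling small solutions through the sign of a Pohozaev function is the idea underlying \cite{YY}. What we add is the choice of a cap containing the Green function, and the resulting direct argument on $\HH^N$.

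\medskip

Section~\ref{S2} contains the whole proof of Theorem~\ref{thm1}. Section~\ref{S3} applies the same system to Theorem~\ref{thm4}, and Section~\ref{S4} deals with Theorems~\ref{thm2} and~\ref{thm3}. The appendix states the textbook facts on limit sets and stable manifolds that we use.

\textit{Notation.} We put $n=N-2$. A prime denotes $d/dr$, and a dot denotes $d/ds$, where $s=-\ln\sinh r$. Thus $r\to0^+$ corresponds to $s\to+\infty$.

\section{Proof of Theorem \ref{thm1}}\label{S2}

For a positive solution $u$ of \eqref{eq:radial} on an interval, set
\begin{align*}
x=-\tanh r\,\frac{u'}u,\qquad y=\tanh^2r\;u^{p-1},\qquad \sigma=\tanh^2r=\frac1{1+e^{2s}}.
\end{align*}
Since $\frac d{ds}=-\tanh r\,\frac d{dr}$, we have $\dot u=xu$ and
\begin{equation}\label{sys}
\begin{cases}
\dot x=x(n+\sigma-x)-y-\lambda\sigma,\\
\dot y=y\bigl((p-1)(x-m)+2\sigma\bigr),\\
\dot\sigma=-2\sigma(1-\sigma).
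\end{cases}
\end{equation}
An \emph{orbit} will mean a solution of \eqref{sys} with $y\ge0$ and $\sigma=(1+e^{2s})^{-1}$. Along an orbit, either $y\equiv0$ or $y>0$. In the second case $u=(y/\sigma)^{1/(p-1)}$ satisfies $\dot u=xu$ and is a positive solution of \eqref{eq:radial}. The first case corresponds to the linear equation obtained by deleting $u^p$.

For $c\in\RR$, define
\begin{align*}
D_c=c(n-c)+(c-\lambda)\sigma,\qquad F_c=(x-c)^2+\frac{2y}{p+1}-D_c,\qquad \Lambda_c=c(n+1-c)-\lambda .
\end{align*}
With $X=x-c$ we have $\dot X=D_c-X^2-y+(n-2c+\sigma)X$ and $\dot D_c=2\sigma(D_c-\Lambda_c)$. Together with the equation for $y$, this gives
\begin{equation}\label{id}
\dot F_c+2(x-c-\sigma)F_c=-2(2c-n)(x-c)^2-(p-1)(m-c)\frac{2y}{p+1}+2\Lambda_c\sigma .
\end{equation}
The range of $p$ in Theorem~\ref{thm1} is $\frac n2<m\le n$, so $c$ can be chosen to make both $2c-n$ and $m-c$ positive. This produces the trapping region.

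\begin{lem}\label{lem:trap}
Let $\frac n2<c<m\le n$. There is $s_0$ with the following property. If an orbit has $F_c<0$ at some time $s_1\ge s_0$, then it exists and is bounded on $[s_1,\infty)$, and $\inf_{s\ge s_1}x>0$.
\end{lem}

\begin{proof}
Put $\gamma=\min\{2(2c-n),(p-1)(m-c)\}>0$. As $s\to+\infty$ we have $\sigma\to0$ and $D_c\to c(n-c)\in(0,c^2)$. Hence there are $s_0$ and $d\in(0,c)$ such that $2\Lambda_c\sigma<\gamma D_c$ and $D_c\le d^2$ for $s\ge s_0$. At any zero of $F_c$ in $[s_0,\infty)$, identity \eqref{id} gives
\begin{align*}
\dot F_c\le-\gamma D_c+2\Lambda_c\sigma<0 .
\end{align*}
So $F_c$ has no first zero after $s_1$. Therefore $(x-c)^2+\frac{2y}{p+1}<d^2$ from $s_1$ on. The orbit stays bounded, hence exists for all $s\ge s_1$, and $x>c-d>0$.
\end{proof}

Limits will be computed with the following observation.

\begin{lem}\label{lem:limit}
\textnormal{(i)} Let $\dot z=a-bz$, where $a,b$ are continuous, $a\to a_\infty\in\RR$ and $b\to b_\infty\in(0,\infty)$ as $s\to+\infty$. Then $z\to a_\infty/b_\infty$.

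\textnormal{(ii)} If an orbit satisfies $y\to0$ and $\liminf x>0$ as $s\to+\infty$, then $x\to n$.
\end{lem}

\begin{proof}
Let $B$ be a primitive of $b$. Then $e^B\to+\infty$, and l'H\^opital's rule applied to $(ze^B)/e^B$ gives (i). For (ii), the function $z=1/x$ is eventually bounded and satisfies $\dot z=1+(y+\lambda\sigma)z^2-(n+\sigma)z$. By (i), $z\to1/n$.
\end{proof}

Next we start the solutions at infinity. The orbit with $\alpha=0$ below is that of the Green function.

\begin{lem}\label{lem:start}
Let $p>1$ and $\lambda\le\lzero^2$. There are $R>0$ and orbits $(x_\alpha,y_\alpha,\sigma)$, $0\le\alpha\le1$, defined for $r\ge R$, whose values at $r=R$ depend continuously on $\alpha$, and such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item for $\alpha>0$, the orbit belongs to a positive solution $u_\alpha$ with $u_\alpha\sim\alpha e^{-\nu r}$ as $r\to+\infty$;
\item for $\alpha=0$, the orbit extends to all $s\in\RR$, $y_0\equiv0$, and $x_0\to n$ as $s\to+\infty$.
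\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi=(2\sinh r)^{-\lzero}e^{-kr}$, so that $\psi\sim e^{-\nu r}$ at infinity. The substitution $u=\alpha\psi g$ turns \eqref{eq:radial} into
\begin{equation}\label{eq:g}
g''-2kg'=f_\alpha(r,g):=\frac{\lzero(\lzero-1)}{\sinh^2r}\,g-(\alpha\psi)^{p-1}g^p,
\end{equation}
which makes sense for $\alpha=0$ too. Both $f_\alpha$ and $\partial_gf_\alpha$ decay exponentially in $r$, uniformly for $\alpha\in[0,1]$ and $|g-1|\le\frac12$. Since $k\ge0$, for large $R$ the map
\begin{align*}
g\longmapsto1+\int_r^\infty\!\!\int_t^\infty e^{-2k(\rho-t)}f_\alpha\bigl(\rho,g(\rho)\bigr)\,d\rho\,dt
\end{align*}
is a contraction of $\{g\in C([R,\infty)):|g-1|\le\frac12\}$ in the supremum norm, uniformly in $\alpha$. Its fixed point $g_\alpha$ solves \eqref{eq:g} and tends to $1$ at infinity, and $g_\alpha(R)$, $g_\alpha'(R)$ are continuous in $\alpha$. The required orbits are
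\begin{align*}
x_\alpha=\lzero+\tanh r\,\Bigl(k-\frac{g_\alpha'}{g_\alpha}\Bigr),\qquad y_\alpha=\sigma\,(\alpha\psi g_\alpha)^{p-1},
\end{align*}
and (i) holds.

For $\alpha=0$ the equation is linear, so $g_0$ extends to $(0,\infty)$. Since $\lzero\ge1$, we have $f_0(r,g)\ge0$ for $g>0$, and the integral equation gives $g_0(R)\ge1$ and $g_0'(R)\le0$. On any interval $(r_1,R]$ where $g_0>0$, the function $e^{-2kr}g_0'$ is nondecreasing, so $g_0'\le0$ and $g_0\ge1$ there. Hence these inequalities hold on all of $(0,R]$. Thus $x_0\ge\lzero$ on $(0,R]$, and Lemma~\ref{lem:limit}(ii) gives $x_0\to n$.
\end{proof}

The last lemma is the usual Emden--Fowler energy argument (compare \cite[Lemma~3.1]{HJZ}), read off from \eqref{id} with $c=m$.

\begin{lem}\label{lem:omega}
Let $m\ne\frac n2$, and consider an orbit with $y>0$ that is bounded as $s\to+\infty$. Then either $y\to0$, or $m<n$ and the orbit converges to $P=(m,\,m(n-m),\,0)$.
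\end{lem}

\begin{proof}
Since $\frac d{ds}y^m=2(x-m+m\sigma)y^m$, identity \eqref{id} yields
\begin{align*}
\frac d{ds}\bigl(y^mF_m\bigr)=-2(2m-n)\,y^m(x-m)^2+O(\sigma).
\end{align*}
Here $y^mF_m$ is bounded and $\sigma$ is integrable at $+\infty$. So $y^m(x-m)^2$ is integrable. Its derivative is bounded, so it tends to $0$.

The $\omega$-limit set $\Omega$ of the orbit therefore lies in $\{\sigma=0,\ y(x-m)=0\}$. It is invariant and connected (Lemma~\ref{lem:A1}). The solution of \eqref{sys} through a point of $\Omega$ with $y>0$ stays in $\Omega\cap\{y>0\}$, so it has $x\equiv m$, and the first equation of \eqref{sys} forces $y=m(n-m)$. Thus $P$ is the only possible point of $\Omega$ with $y>0$. By connectedness, either $\Omega\subset\{y=0\}$, or $\Omega=\{P\}$ and $m<n$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm1}.}

\textbf{Step 1.} \emph{Existence.} Fix $c\in(\frac n2,m)$. Along the orbit with $\alpha=0$ in Lemma~\ref{lem:start},
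\begin{align*}
F_c\longrightarrow(n-c)^2-c(n-c)=(n-c)(n-2c)<0\qquad\text{as }s\to+\infty .
\end{align*}
So $F_c<0$ on this orbit at some large time $s_1\ge s_0$. By continuous dependence on the data at $r=R$, there is $\alpha_*>0$ such that the orbits with $0<\alpha<\alpha_*$ exist up to $s_1$ and have $F_c<0$ there. By Lemma~\ref{lem:trap}, each of them exists for all $s$, is bounded as $s\to+\infty$, and has $\liminf x>0$. Hence $u=u_\alpha$ is a positive solution on $(0,\infty)$, and $\dot u=xu$ shows that $u\to+\infty$ as $r\to0^+$.

\textbf{Step 2.} \emph{The rate for $p>\frac N{N-2}$, that is, $m<n$.} If $y\to0$, then $x\to n$ by Lemma~\ref{lem:limit}(ii). This gives $\dot y/y\to(p-1)(n-m)>0$, which is incompatible with $y\to0$. By Lemma~\ref{lem:omega}, therefore, $y\to m(n-m)=L^{p-1}$. This says that $u\sim Lr^{-m}$.

\textbf{Step 3.} \emph{The rate for $p=\frac N{N-2}$, that is, $m=n$.} Now Lemma~\ref{lem:omega} gives $y\to0$, so $x\to n$ and $\dot y/y\to0$. Also $\sigma/y=u^{1-p}\to0$. By \eqref{sys}, the function $z=(n-x)/y$ satisfies
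\begin{align*}
\dot z=1+(\lambda-x)\frac\sigma y-\Bigl(x+\frac{\dot y}y\Bigr)z,
\end{align*}
so $z\to1/n$ by Lemma~\ref{lem:limit}(i). Since $p-1=2/n$,
\begin{align*}
\frac d{ds}\,\frac1y=\frac2n\,z-\frac{2\sigma}y\longrightarrow\frac2{n^2}.
\end{align*}
Thus $y\sim n^2/(2s)$. As $s\sim\ln\frac1r$ and $\sigma\sim r^2$, we conclude that
\begin{align*}
u=\Bigl(\frac y\sigma\Bigr)^{n/2}\sim\Bigl(\frac n{\sqrt2}\Bigr)^nr^{-n}\Bigl(\ln\frac1r\Bigr)^{-n/2}\qquad\text{as }r\to0^+.
\end{align*}
This proves Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm4}}\label{S3}

Here the hypotheses read $m<\frac n2$ and $\Lambda_{n/2}=\frac{N(N-2)}4-\lambda\ge0$. We keep the order of steps in \cite[Section~3]{HJZ}, as well as its use of a Pohozaev identity and of the energy at infinity. However, the local solution is now a stable curve of \eqref{sys}, and the single inequality $F_{n/2}<0$ gives both global positivity and the selection of the slow rate.

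\begin{lem}\label{lem:toP}
The orbit of any positive radial singular solution converges to $P$ as $s\to+\infty$.
\end{lem}

\begin{proof}
Let $S=(\sinh r)^{N-1}$. On some interval $(0,r_1)$ we have $-(Su')'\ge\frac12Su^p>0$. Since $u'<0$ at points arbitrarily close to $0$, it follows that $u'<0$ on $(0,r_1)$, and then
\begin{align*}
-S(r)u'(r)\ge\frac{u(r)^p}2\int_0^rS\ge\frac{u(r)^p}{2N}\,S(r)\tanh r .
\end{align*}
Thus $0<y\le2Nx$ for large $s$. Moreover $\dot x\le x(n+1-x)+|\lambda|$, so $x$, and hence $y$, is bounded as $s\to+\infty$. By Lemma~\ref{lem:omega} it remains to exclude $y\to0$.

Suppose that $y\to0$. For large $s$ we then have $\dot x>0$ whenever $x=\frac m2$. So either $x>\frac m2$ eventually, or $x\le\frac m2$ eventually. In the first case $x\to n>m$ by Lemma~\ref{lem:limit}(ii), and $y$ eventually increases, a contradiction. In the second case $\dot y/y\le-1+2\sigma$, so $y$ is integrable. Integrating $(n-\frac m2)x\le\dot x+y+|\lambda|\sigma$ shows that $x$ is integrable too. Then $\dot u=xu$ makes $u$ bounded near $Q$, again a contradiction.
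\end{proof}

\begin{lem}\label{lem:curve}
Exactly one maximal orbit converges to $P$ as $s\to+\infty$, and the corresponding solution satisfies \eqref{eq:expansion}. This orbit is defined and bounded on $\RR$, and $\limsup_{r\to+\infty}x<\nu$.
\end{lem}

\begin{proof}
The linearization of \eqref{sys} at $P$ is
\begin{align*}
\begin{pmatrix}n-2m&-1&m-\lambda\\ 2(n-m)&0&2L^{p-1}\\ 0&0&-2\end{pmatrix}.
\end{align*}
The upper left $2\times2$ block has positive trace and determinant, so its eigenvalues have positive real parts. The remaining eigenvalue $-2$ has an eigenvector $(\xi,\eta,1)$ with
\begin{align*}
\xi=-\frac{L^{p-1}+m-\lambda}{2N-2-3m}.
\end{align*}
By Lemma~\ref{lem:A2}, the local stable manifold is a smooth curve on which $(x,y)$ is a function of $\sigma$. This gives existence and uniqueness. On this curve, $W=(\sinh r)^mu$ tends to $L$ and
\begin{align*}
\dot W/W=x-m=\xi e^{-2s}+O(e^{-4s}).
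\end{align*}
Hence $W=L\bigl(1-\frac\xi2e^{-2s}+O(e^{-4s})\bigr)$, which is \eqref{eq:expansion}.

Next, $F_{n/2}(P)=-\frac{p-1}{p+1}L^{p-1}$, so $F_{n/2}<0$ for large $s$. The right-hand side of \eqref{id} with $c=\frac n2$ is positive, so $F_{n/2}$ cannot have a largest zero. Therefore, along the whole orbit,
\begin{align*}
\Bigl(x-\frac n2\Bigr)^2+\frac{2y}{p+1}<D_{n/2}.
\end{align*}
The orbit is thus bounded and exists for all $s$. As $r\to+\infty$ we have $D_{n/2}\to\Lambda_{n/2}=k^2-\frac14$, so $\limsup x\le\frac n2+k<\nu$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm4}.}
Existence, uniqueness and \eqref{eq:expansion} follow from the two lemmas. From now on $r\to+\infty$, and Lemma~\ref{lem:limit}(i) is used with $r$ as the variable.

By Lemma~\ref{lem:curve}, $u$ and $u'$ are bounded on $[1,\infty)$. By \eqref{eq:radial}, so are $u''$ and $u'''$. The energy $\frac12u'^2+\frac\lambda2u^2+\frac1{p+1}u^{p+1}$ is bounded and has derivative $-(N-1)\coth r\,u'^2$. Hence $u'\in L^2(1,\infty)$, which gives $u'\to0$ and then $u''\to0$. So $\lambda u+u^p\to0$. By continuity, either $u\to0$, or $\lambda<0$ and $u\to(-\lambda)^{1/(p-1)}$.

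Assume that $u\to0$. The function $q=-u'/u=x\coth r$ is bounded on $[1,\infty)$, has $\limsup q<\nu$, and satisfies
\begin{equation}\label{eq:q}
q'=-(\nu-q)(q-\mu)+h,\qquad h=u^{p-1}-(N-1)(\coth r-1)q\longrightarrow0 .
\end{equation}
So $z=1/(\nu-q)$ is eventually bounded, and $z'=1+hz^2-(\nu-\mu)z$. Since $\nu-\mu=2k\ge1$, Lemma~\ref{lem:limit}(i) gives $q\to\mu$.

\textit{Case 1.} $\lambda<0$. Then $\mu<0$, so $u$ eventually increases. This contradicts $u\to0$ and proves (i).

\textit{Case 2.} $\lambda=0$. Then $q\to0$, and $\zeta=qu^{1-p}$ satisfies $\zeta'=1-\bigl((N-1)\coth r-pq\bigr)\zeta$. By Lemma~\ref{lem:limit}(i), $(u^{1-p})'=(p-1)\zeta\to\frac{p-1}{N-1}$. This proves (ii).

\textit{Case 3.} $\lambda>0$. Then $\mu>0$, so $u$ and $h$ decay exponentially. View \eqref{eq:q} as a linear equation for $q-\mu$ with coefficient $\nu-q\to2k>0$. By variation of constants, $q-\mu$ decays exponentially. Hence $\ln(e^{\mu r}u)$, whose derivative is $\mu-q$, converges. This proves (iii).\qed

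\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{S4}

The argument in this section is the one in \cite[Section~4]{HJZ}, namely Fowler's phase portrait, and we claim no novelty for it. Put $t=\ln\tanh\frac r2\in(-\infty,0)$ and $v=(\sinh r)^{n/2}u$. Since $\frac d{dt}=\sinh r\,\frac d{dr}$,
\begin{align*}
v_{tt}-\frac{n^2}4v=(\sinh r)^{\frac n2+2}\Bigl(u''+(N-1)\coth r\,u'+\frac{N(N-2)}4u\Bigr).
\end{align*}
So positive solutions of \eqref{eq:radial} correspond to positive solutions of \eqref{eq:fowler} on $(-\infty,0)$. Extend the nonlinearity as an odd function. The energy
\begin{align*}
E=\frac12v_t^2+\Phi(v),\qquad\Phi(v)=\frac{|v|^{p+1}}{p+1}-\frac{n^2}8v^2,
\end{align*}
is conserved. The potential $\Phi$ is a double well with minima at $\pm v_0$ and zeros at $0$ and $\pm v^*$.

If $E>0$, the level set is a closed curve without equilibria that crosses $v=0$. Then $v$ changes sign periodically and is not positive on $(-\infty,0)$.

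If $E=0$ and $v>0$, then $v=v^*\bigl(\cosh(t-t_0)\bigr)^{-n/2}$ for some $t_0\in\RR$. Using $\cosh t=\coth r$ and $\sinh t=-1/\sinh r$, we find $u=v^*(\cosh t_0\cosh r+\sinh t_0)^{-n/2}$, which is smooth at $Q$.

If $E<0$ and $v>0$, then either $v\equiv v_0$, which gives $u=U$, or the level curve in $\{v>0\}$ is a closed curve around $(v_0,0)$. In that case $v=v_b(\cdot+T)$ with $T\in[0,T_b)$ and $0<b=\min v<v_0<\max v<v^*$. This proves Theorem~\ref{thm3}.

Conversely, $v_0$ and each $v_b(\cdot+T)$ give positive radial singular solutions. Since $t\to-\infty$ as $r\to0^+$, the lower and upper limits in Theorem~\ref{thm2} equal $\min v$ and $\max v$. Finally, $e^{nr/2}u\to2^{n/2}v(0)>0$ as $r\to+\infty$. This proves Theorem~\ref{thm2}.\qed

\section{Appendix}

The following standard facts concern a smooth autonomous system in Euclidean space. Only the first is used for Theorem~\ref{thm1}.

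\begin{lem}[{\cite[Section~6.3]{T}}]\label{lem:A1}
If a solution is bounded as $s\to+\infty$, then its $\omega$-limit set is nonempty, compact, connected and invariant under the flow. The distance from the solution to this set tends to $0$.
\end{lem}

\begin{lem}[{\cite[Section~9.2]{T}}]\label{lem:A2}
Let $P$ be an equilibrium whose linearization has no eigenvalue on the imaginary axis. There is a smooth local manifold through $P$, tangent to the stable subspace, with the following properties. Solutions starting on it close to $P$ remain on it and converge to $P$ as $s\to+\infty$. Every solution converging to $P$ as $s\to+\infty$ eventually lies on it.
\end{lem}

\begin{thebibliography}{99}

\bibitem{A} P. Aviles, Local behavior of solutions of some elliptic equations, {\it Comm. Math. Phys.} {\bf 108} (1987), 177--192.

\bibitem{BK} C. Bandle and Y. Kabeya, On the positive, ``radial'' solutions of a semilinear elliptic equation in $\HH^N$, {\it Adv. Nonlinear Anal.} {\bf 1} (2012), 1--25; erratum, {\bf 2} (2013), 147--150.

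\bibitem{BVG} M.-F. Bidaut-V\'eron and H. Giacomini, A new dynamical approach of Emden--Fowler equations and systems, {\it Adv. Differential Equations} {\bf 15} (2010), 1033--1082.

\bibitem{BGGV} M. Bonforte, F. Gazzola, G. Grillo and J. L. V\'azquez, Classification of radial solutions to the Emden--Fowler equation on the hyperbolic space, {\it Calc. Var. Partial Differential Equations} {\bf 46} (2013), 375--401.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} {\bf 42} (1989), 271--297.

\bibitem{F} R. H. Fowler, Further studies of Emden's and similar differential equations, {\it Quart. J. Math. (Oxford)} {\bf 2} (1931), 259--288.

\bibitem{FG} M. Franca and M. Garrione, Structure results for semilinear elliptic equations with Hardy potentials, {\it Adv. Nonlinear Stud.} {\bf 18} (2018), 65--85.

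\bibitem{FS} M. Franca and A. Sfecci, Entire solutions of superlinear problems with indefinite weights and Hardy potentials, {\it J. Dynam. Differential Equations} {\bf 30} (2018), 1081--1118.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 525--598.

\bibitem{H} S. Hasegawa, Singular solutions of semilinear elliptic equations with supercritical growth on Riemannian manifolds, {\it NoDEA Nonlinear Differential Equations Appl.} {\bf 31} (2024), Paper No. 39.

\bibitem{HJZ} X. Huang, Y. Jiang and C. Zhao, Qualitative analysis of positive radial singular solutions on hyperbolic space, arXiv:2609.06113 (2026).

\bibitem{KL} M. K. Kwong and Y. Li, Uniqueness of radial solutions of semilinear elliptic equations, {\it Trans. Amer. Math. Soc.} {\bf 333} (1992), 339--363.

\bibitem{Le} P. Le, Radial solutions of quasilinear Hardy--Emden--Fowler equations: exact decay rates, Delaunay solutions, and nonexistence, arXiv:2609.09724 (2026).

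\bibitem{Li} Y. Li, Asymptotic behavior of positive solutions of equation $\Delta u+K(x)u^p=0$ in $\RR^n$, {\it J. Differential Equations} {\bf 95} (1992), 304--330.

\bibitem{Lions} P.-L. Lions, Isolated singularities in semilinear problems, {\it J. Differential Equations} {\bf 38} (1980), 441--450.

\bibitem{MS} G. Mancini and K. Sandeep, On a semilinear elliptic equation in $\HH^n$, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 7} (2008), 635--671.

\bibitem{T} G. Teschl, {\it Ordinary differential equations and dynamical systems}, Graduate Studies in Mathematics 140, American Mathematical Society, Providence, RI, 2012.

\bibitem{WCCK} Y. Wu, Z. Chen, J. Chern and Y. Kabeya, Existence and uniqueness of singular solutions for elliptic equation on the hyperbolic space, {\it Commun. Pure Appl. Anal.} {\bf 13} (2014), 949--960.

\bibitem{YY} E. Yanagida and S. Yotsutani, Existence of positive radial solutions to $\Delta u+K(|x|)u^p=0$ in $\RR^n$, {\it J. Differential Equations} {\bf 115} (1995), 477--502.

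\end{thebibliography}
\end{document}
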